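# Seq Is Composition: Self-Dual Non-Commutativity in the Sequent Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract** *System* BV *and pomset logic extend multiplicative linear logic by a self-dual non-commutative connective, seq, which is generally held to be beyond the sequent calculus. This paper defines seq inside ordinary, commutative, second-order multiplicative linear logic: structures become operators on propositions, and seq becomes composition. The resulting logic,* CV*, is determined exactly. It is the logic of strong operators on Girard quantales, it has an analytic system without deep inference, and it is NP-complete. It lies strictly between* BV *and pomset logic, so* BV *is incomplete for composition. Adding weakening and contraction to the same Gentzen calculus yields exactly the correctness of pomset proof nets.* BV *itself is given a cut-free calculus on series-parallel sequents.*

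## 1 Introduction

Can a Gentzen calculus express a self-dual non-commutative connective next to those of multiplicative linear logic? Retoré found such a connective, *seq*, in coherence spaces, and defined pomset logic by proof nets [14]. Guglielmi set out to give it a sequent calculus, and arrived instead at deep inference and system BV [6]. Tiu proved that no system whose rules rewrite structures at bounded depth captures BV [19]. Nguyễn and Straßburger showed that BV is strictly weaker than pomset logic, which is $\Sigma_2^p$-complete [12].

Two special sequent formalisms exist. Retoré's calculus on series-parallel sequents [16] proves the theorems of BV when cut is allowed [12]. Slavnov's calculus for pomset logic decorates sequents with a reachability relation [18]. The common view remains that seq has no ordinary sequent calculus (see, for example, [1]).

This paper shows that Girard's calculus for second-order multiplicative linear logic, $\mathsf{MLL2}$ [5], already contains one. For a structure $S$ and a formula $P$, I define a formula $S\cdot P$, to be read 'first $S$, then $P$'. The rules in Figure 1 are then derivable in $\mathsf{MLL2}$, on plain multisets of formulae and without mix.

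$$\frac{\vdash \Gamma,P,Q}{\vdash \Gamma,\;a\cdot P,\;\bar a\cdot Q}\qquad\qquad \frac{\vdash\Gamma,\;R\cdot(T\cdot P)}{\vdash\Gamma,\;\langle R;T\rangle\cdot P}$$

$$\frac{\vdash\Gamma,\;R\cdot u^\bot,\;T\cdot(u\otimes P)}{\vdash\Gamma,\;[R,T]\cdot P}\ (u\text{ fresh})\qquad\qquad \frac{\vdash\Gamma,\;R\cdot Q\qquad\vdash\Delta,\;T\cdot(Q^\bot\parr P)}{\vdash\Gamma,\;\Delta,\;(R,T)\cdot P}$$

**Fig. 1** *Atoms, seq, par and copar in the sequent calculus*

Two ideas are at work:

1. *Seq is composition.* The dual of a composite of operators is the composite of their duals, in the same order. This explains self-duality and non-commutativity at once.
2. *Par needs a signal.* In $[R,T]\cdot P$, the continuation $P$ must wait for both $R$ and $T$, and the eigenvariable $u$ reports that $R$ has finished. Variables and continuations take the place of depth, so Tiu's theorem does not apply.

It is easy to check that every theorem of BV becomes provable in this way. The difficulty is to find out what else does. The formula $Q$ in the copar rule is arbitrary, and $\mathsf{MLL2}$ is undecidable [10]. I call the resulting logic CV. These are the contributions:

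1. Three descriptions of CV coincide: provability in $\mathsf{MLL2}$, validity for strong operators on all Girard quantales, and provability in a shallow analytic system (Theorem 3.1.4). This is the main result.
2. Once the axiom links are fixed, the same translation is provable in *classical* logic exactly when the pomset proof net is correct (Theorem 5.2).
3. BV has a cut-free calculus on series-parallel sequents (Theorem 6.1.2).
4. $\mathsf{BV}\subsetneq\mathsf{CV}\subsetneq$ pomset logic (Theorems 5.4 and 6.2.2). So the linear reading gives a third logic, and BV misses some laws of composition.
5. No logic between BV and pomset logic has Lyndon interpolation (Theorem 6.3.1).

Several ingredients are borrowed. Convolution is due to Day [2]. Its $*$-autonomy was studied by Egger [3], and its interchange with composition by Garner and López Franco [4]. The signal is Milner's way of encoding sequential composition [11]. The analytic copar rule resembles the input/output discipline of Hodas and Miller [8]. The completeness proofs follow Okada's method [13] and use the Chu construction, which Atkey and Kokke [1] and Hefford and Wilson [7] applied to BV. The semantic half of contribution 2 is essentially Retoré's [15]. The copar switchings in Lemma 5.3 are related to the criterion of Simmons and Kissinger [17].

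Section 2 introduces operators and the translation. Section 3 defines the analytic system, and Section 4 proves it complete. Sections 5 and 6 compare it with pomset logic and with BV.

## 2 Structures and Operators

### 2.1 Structures

Atoms come in dual pairs $a,\bar a$, one of which is called positive. *Structures* are generated by

$$S::=\circ\mid a\mid\langle S;S\rangle\mid[S,S]\mid(S,S)\quad,$$

where the connectives are *seq*, *par* and *copar*. Negation $\bar S$ fixes $\circ$, commutes with seq, and exchanges par and copar. For two atom occurrences, $x\lhd y$ means that there is a substructure $\langle R;T\rangle$ with $x$ in $R$ and $y$ in $T$.

In BV, all three connectives are associative with unit $\circ$, and par and copar are commutative. The system has the axiom $\circ$ and the following rules, applicable in any context $S\{\ \}$:

$$\mathsf{ai}{\downarrow}\,\frac{S\{\circ\}}{S[a,\bar a]}\qquad\mathsf{q}{\downarrow}\,\frac{S\langle[R,T];[R',T']\rangle}{S[\langle R;R'\rangle,\langle T;T'\rangle]}\qquad\mathsf{s}\,\frac{S([R,T],R')}{S[(R,R'),T]}\quad.$$

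System SBV adds the duals of the first two rules. Until Section 6, I treat structures as trees. Proposition 2.2.3 and the main theorem show that the equations make no difference.

### 2.2 Operators

**2.2.1 Definition** A *$*$-autonomous poset* is a commutative ordered monoid $(L,\otimes,1)$ with an order-reversing involution $(\cdot)^\bot$ such that $x\otimes y\le z^\bot$ iff $x\otimes z\le y^\bot$. Put $\bot=1^\bot$, $x\parr y=(x^\bot\otimes y^\bot)^\bot$ and $x\multimap y=x^\bot\parr y$. It is a *Girard quantale* if it is a complete lattice.

A BV*-algebra* is a $*$-autonomous poset with $1=\bot$ and a second ordered monoid operation $\lhd$, with unit $1$, such that

$$(x\lhd y)^\bot=x^\bot\lhd y^\bot\qquad\text{and}\qquad(x\lhd y)\otimes(x'\lhd y')\le(x\otimes x')\lhd(y\otimes y')\quad.$$

In a BV-algebra, the equations on structures hold and each rule of SBV is an inequality. So provable structures have value at least $1$ (compare [1]).

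**2.2.2 Definition** A *strong operator* on a Girard quantale $L$ is a monotone map $F\colon L\to L$ such that $F(x)\otimes y\le F(x\otimes y)$. Strong operators are ordered pointwise. Define

$$\circ(x)=x\quad,\qquad\bar F(x)=F(x^\bot)^\bot\quad,\qquad\langle F;G\rangle(x)=F(G(x))\quad,$$

$$(F,G)(x)=\bigvee_yF(y)\otimes G(y\multimap x)\quad,\qquad[F,G](x)=\bigwedge_yF(y^\bot)\parr G(y\otimes x)\quad.$$

An assignment of strong operators to the positive atoms thus gives an operator for each structure. A structure $S$ is *valid in $L$* if $x\le S(x)$ for all $x$ and all assignments.

**2.2.3 Proposition** *The strong operators on $L$ form a* BV*-algebra. Each of them satisfies*

$$F(x)=\bigwedge_yF(y^\bot)\parr(y\otimes x)\quad.\tag{1}$$

**Proof** Composites of strong operators are strong. The operator $(F,G)$ is strong because $G$ is. Strength of $F$ gives $F((x\otimes y)^\bot)\otimes y\le F(x^\bot)$, which says that $\bar F$ is strong. The operator $[F,G]$ is the dual of $(\bar F,\bar G)$.

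For monotone $H$, we have $(F,G)\le H$ iff $F(y)\otimes G(z)\le H(y\otimes z)$ for all $y,z$. Hence copar is commutative and associative, and by strength its unit is $\circ$. Moreover, $(F,G)\le\bar H$ iff $F(y)\otimes G(z)\otimes H(w)\le\bot$ whenever $y\otimes z\otimes w\le\bot$. This condition is symmetric in $F,G,H$, which gives $*$-autonomy.

Composition and its unit are self-dual. The interchange law follows from

$$F(G(y))\otimes F'(G'(z))\le(F,F')\big(G(y)\otimes G'(z)\big)\le(F,F')\big((G,G')(y\otimes z)\big)\quad.$$

In (1), the inequality $\le$ says that $F(x)\otimes(x\multimap y^\bot)\le F(y^\bot)$, which follows from strength. For $\ge$, take $y=x^\bot$. □

### 2.3 The Translation

Let $\mathsf{MLL2}$ be the one-sided sequent calculus of multiplicative linear logic with units and with quantifiers over individuals and propositions. It has no mix, additives or exponentials, and it enjoys cut elimination [5]. I write $P\vdash Q$ for $\vdash P^\bot,Q$.

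**2.3.1 Definition** Give each positive atom $a$ two unary predicate symbols $a'$ and $a''$. With $i$ and $u$ fresh, put

$$\begin{aligned}a\cdot P&=\forall i.\big(a'(i)\parr(a''(i)\otimes P)\big)\ ,&\bar a\cdot P&=\exists i.\big(a'(i)^\bot\otimes(a''(i)^\bot\parr P)\big)\ ,\\ \circ\cdot P&=P\ ,&\langle R;T\rangle\cdot P&=R\cdot(T\cdot P)\ ,\\ [R,T]\cdot P&=\forall u.\big(R\cdot u^\bot\parr T\cdot(u\otimes P)\big)\ ,&(R,T)\cdot P&=\exists u.\big(R\cdot u\otimes T\cdot(u^\bot\parr P)\big)\ .\end{aligned}$$

The translation has linear size, and $(S\cdot P)^\bot=\bar S\cdot P^\bot$. The formula $P$ occurs once, positively, so $P\vdash Q$ implies $S\cdot P\vdash S\cdot Q$. The rules of Figure 1 are derivable by introducing the displayed connectives.

**2.3.2 Proposition** *If $x\vdash S\cdot x$ is provable in $\mathsf{MLL2}$, for a propositional variable $x$, then $S$ is valid in every Girard quantale.*

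**Proof** $\mathsf{MLL2}$ is sound in $L$ when both kinds of variable range over $L$ and the quantifiers are meets and joins. If $a$ is assigned $F$, interpret $a'(y)$ as $F(y^\bot)$ and $a''(y)$ as $y$. By (1), the formula $a\cdot x$ denotes $F(x)$. By induction, $S\cdot x$ denotes $S(x)$. □

## 3 A System Without Deep Inference

The copar rule of Figure 1 guesses a formula $Q$. The next system computes it instead: one side of the copar is run against part of the context, and whatever is left over is put behind the other side.

### 3.1 System CV

**3.1.1 Definition** Take infinitely many *names* $u,v,z,\dots$, distinct from atoms. *Processes* are generated by

$$\Gamma::=\varnothing\mid\Gamma,\Gamma\mid S\cdot\Gamma\mid\bar u\mid u\cdot\Gamma\mid\nu u.\Gamma\quad.$$

The name $u$ occurs as a *signal* in $\bar u$ and as a *guard* in $u\cdot\Gamma$, and $\nu u$ binds it. Let $\equiv$ be the least congruence that makes the comma a commutative monoid with unit $\varnothing$, allows renaming of bound names, and satisfies

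$$\nu u.\nu v.\Gamma\equiv\nu v.\nu u.\Gamma\quad,\qquad\nu u.\varnothing\equiv\varnothing\quad,\qquad\nu u.(\Gamma,\Delta)\equiv\Gamma,\nu u.\Delta\quad(u\text{ not free in }\Gamma)\quad.$$

**3.1.2 Definition** *Reduction* $\Rightarrow$ is the least preorder that contains $\equiv$, is preserved by the contexts $(\{\ \},\Delta)$ and $\nu u.\{\ \}$, and is closed under the rules in Figure 2. There, $\Gamma$ *answers $R$ with residue $\Theta$* means that

$$\Gamma,\ R\cdot\bar z\ \Rightarrow\ \bar z,\ \Theta\qquad\text{for some }z\text{ not free in }\Gamma\quad.$$

A structure $S$ is *provable in* CV if $S\cdot\bar z\Rightarrow\bar z$.

$$\begin{array}{lrcll}(\mathsf{ai})&a\cdot\Gamma,\ \bar a\cdot\Delta&\Rightarrow&\Gamma,\Delta\\(\mathsf{sig})&\bar u,\ u\cdot\Gamma&\Rightarrow&\Gamma\\(\circ)&\circ\cdot\Gamma&\Rightarrow&\Gamma\\(\mathsf{seq})&\langle R;T\rangle\cdot\Gamma&\Rightarrow&R\cdot T\cdot\Gamma\\(\mathsf{par})&[R,T]\cdot\Gamma&\Rightarrow&\nu u.(R\cdot\bar u,\ T\cdot u\cdot\Gamma)&u\text{ not free in }\Gamma\\(\mathsf{cop})&\Gamma,\ (R,T)\cdot\Delta&\Rightarrow&T\cdot(\Theta,\Delta)&\text{if }\Gamma\text{ answers }R\text{ with residue }\Theta\\&\Gamma,\ (T,R)\cdot\Delta&\Rightarrow&T\cdot(\Theta,\Delta)&\text{if }\Gamma\text{ answers }R\text{ with residue }\Theta\end{array}$$

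**Fig. 2** *System* CV, *read from conclusion to premiss*

No rule applies behind a prefix or inside a structure. Every structure in a reduction is a subformula of one present at the start. Define the *weight* of a process by counting 1 for each atom, $\circ$, signal and guard, and 3 for each binary connective of a structure.

**3.1.3 Lemma** *Let $\Gamma\Rightarrow\Theta$.*

1. *No name has more free occurrences in $\Theta$ than in $\Gamma$, either as a signal or as a guard.*
2. *The reduction is preserved by permutations of names. If $z$ is not a free guard in $\Gamma$, it is also preserved by substituting any process for $\bar z$.*
3. *The number of rule instances, including those in premisses of* $(\mathsf{cop})$*, is at most the weight of $\Gamma$ minus that of $\Theta$.*

**Proof** Use induction on the reduction. For 2, rename bound and auxiliary names away from the substituted process. By 1, rule $(\mathsf{sig})$ is never used on $z$. For 3, rule $(\mathsf{cop})$ lowers the weight by 3 more than its premiss does, and every other rule lowers it by at least 1. □

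In particular, if $\Gamma$ answers $R$ with residue $\Theta$, then

$$\Gamma,\ R\cdot\Delta\ \Rightarrow\ \Delta,\ \Theta\qquad\text{for every }\Delta\quad.\tag{2}$$

**3.1.4 Theorem** (**Main Theorem**) *For every structure $S$, the following are equivalent:*

1. *$S$ is provable in* CV*;*
2. *$x\vdash S\cdot x$ is provable in $\mathsf{MLL2}$, with or without cut;*
3. *$S$ is valid in every Girard quantale.*

Proposition 2.3.2 shows that 2 implies 3. The next subsection shows that 1 implies 2, and Section 4 that 3 implies 1.

### 3.2 Soundness

Read a process as a formula of $\mathsf{MLL2}$. Take $\varnothing$ as $\bot$, the comma as $\parr$, $\bar u$ as $u^\bot$, $u\cdot\Gamma$ as $u\otimes\Gamma$, and $\nu$ as $\forall$. Read $S\cdot\Gamma$ by Definition 2.3.1.

**3.2.1 Theorem** *If $\Gamma\Rightarrow\Theta$, then $\Theta\vdash\Gamma$ in $\mathsf{MLL2}$.*

**Proof** The laws of $\equiv$ are provable equivalences, and all process constructors are monotone. Rules $(\circ)$, $(\mathsf{seq})$ and $(\mathsf{par})$ are identities. Rule $(\mathsf{ai})$ comes from Figure 1, and $(\mathsf{sig})$ is $\Gamma\vdash u^\bot\parr(u\otimes\Gamma)$.

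For $(\mathsf{cop})$, the induction hypothesis gives $z^\bot\parr\Theta\vdash\Gamma\parr R\cdot z^\bot$, with $z$ free in neither $\Gamma$ nor $\Theta$. Substitute $\Theta$ for $z$ and cut against $\vdash\Theta^\bot\parr\Theta$. This yields $\vdash\Gamma,R\cdot\Theta^\bot$.

The witness $u=\Theta^\bot$ now proves $T\cdot(\Theta\parr\Delta)\vdash\Gamma\parr(R,T)\cdot\Delta$. For $(T,R)$, use the witness $u=\Theta\parr\Delta$, together with $\Theta^\bot\vdash(\Theta\parr\Delta)^\bot\parr\Delta$ and monotonicity. □

Applied to $S\cdot\bar z\Rightarrow\bar z$, this gives condition 2 of the main theorem.

## 4 Completeness

I build one Girard quantale in which validity implies provability in CV. Its elements are pairs of sets of processes. Each pair contains the information needed to define both an operator and its dual.

### 4.1 A Quantale of Processes

**4.1.1 Definition** Let $D$ be a commutative quantale, that is, a complete lattice with a commutative monoid operation $*$ that preserves joins. Write $\multimap$ for its residual and $\top$ for its top. The set $D^{\bowtie}$ consists of all pairs $P=(P^+,P^-)$ of elements of $D$. Put $P\le Q$ iff $P^+\le Q^+$ and $Q^-\le P^-$, and define

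$$P^\bot=(P^-,P^+)\quad,\qquad P\otimes Q=\big(P^+*Q^+,\ (P^+\multimap Q^-)\wedge(Q^+\multimap P^-)\big)\quad.$$

This is the Chu construction at $\top$, and it is a Girard quantale with unit $(1,\top)$. Indeed, $P\otimes Q\le N^\bot$ says that the product of any two of $P^+,Q^+,N^+$ lies below the negative part of the third, which is a symmetric condition. Positive parts of joins and meets are computed in $D$, and

$$(P\parr Q)^+=(P^-\multimap Q^+)\wedge(Q^-\multimap P^+)\quad.\tag{3}$$

**4.1.2 Definition** A set $X$ of processes is *closed* if:

- $\mathsf c_1$: $\Gamma\Rightarrow\Theta$ and $\Theta\in X$ imply $\Gamma\in X$;
- $\mathsf c_2$: if $\Gamma[v/u]\in X$ for infinitely many names $v$, then $\nu u.\Gamma\in X$.

Intersections of closed sets are closed. Write $\operatorname{cl}X$ for the closure of $X$.

**4.1.3 Lemma** *Let $X$ be closed. The following sets are closed:*

1. *$\{\Gamma\mid\Gamma,\Phi\Rightarrow\Psi,\Theta\text{ for some }\Theta\in X\}$, for any processes $\Phi$ and $\Psi$;*
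2. *the set of processes that answer a given $S$ with a residue in $X$;*
3. *$\{\Gamma\mid\Gamma\Rightarrow\varnothing\}$.*

**Proof** Condition $\mathsf c_1$ is immediate in each case, so consider $\mathsf c_2$.

For 1, assume that $u$ is not free in $\Phi$ or $\Psi$. Suppose that $\Gamma[v/u],\Phi\Rightarrow\Psi,\Theta_v$ with $\Theta_v\in X$ for infinitely many $v$. Discard $u$ and the finitely many $v$ that are free in $\Gamma$, $\Phi$ or $\Psi$. Exchanging $u$ and $v$ gives $\Gamma,\Phi\Rightarrow\Psi,\Theta'_v$.

By Lemma 3.1.3, the $\Theta'_v$ have bounded weight, and their atoms and free names come from $\Gamma,\Phi$. So they fall into finitely many $\equiv$-classes, and infinitely many are equivalent to a single $\Theta$. For those $v$ we have $\Theta[v/u]\equiv\Theta_v\in X$, hence $\nu u.\Theta\in X$. Finally,

$$\nu u.\Gamma,\ \Phi\ \equiv\ \nu u.(\Gamma,\Phi)\ \Rightarrow\ \nu u.(\Psi,\Theta)\ \equiv\ \Psi,\ \nu u.\Theta\quad.$$

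For 2, choose $z\ne u$ not free in $\Gamma$. Use (2), and apply 1 with $\Phi=S\cdot\bar z$ and $\Psi=\bar z$.

For 3, if $\Gamma[v/u]\Rightarrow\varnothing$ for a fresh $v$, then $\Gamma\Rightarrow\varnothing$, and so $\nu u.\Gamma\Rightarrow\varnothing$. □

Taking $\Psi=\varnothing$ in 1 shows that $\{\Gamma\mid(\Gamma,\Delta)\in X\}$ is closed for every $\Delta$. Consequently, the closed sets form a commutative quantale $D$, with unit $\operatorname{cl}\{\varnothing\}$ and

$$X*Y=\operatorname{cl}\{(\Gamma,\Delta)\mid\Gamma\in X,\ \Delta\in Y\}\quad,\qquad X\multimap Y=\{\Gamma\mid(\Gamma,\Delta)\in Y\text{ for all }\Delta\in X\}\quad.$$

An inclusion of a product in a closed set can therefore be checked on generators of the factors. From now on, $L=D^{\bowtie}$.

**4.1.4 Definition** For every atom $a$, put

$$O_aX=\operatorname{cl}\{(\bar a\cdot\Gamma,\ \Delta)\mid(\Gamma,\Delta)\in X\}\quad,\qquad a(P)=(O_aP^+,\ O_{\bar a}P^-)\quad.$$

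**4.1.5 Lemma** *The maps assigned to $a$ and $\bar a$ are dual strong operators on $L$.*

**Proof** Monotonicity and duality are clear. Checking generators, and using $(\mathsf{ai})$ for the second inclusion, we obtain

$$O_aX*Y\subseteq O_a(X*Y)\qquad\text{and}\qquad O_aX*O_{\bar a}Y\subseteq X*Y\quad.$$

The first inclusion gives the positive half of $a(P)\otimes Q\le a(P\otimes Q)$. For the negative half, put $Z=(P\otimes Q)^-$. Then

$$O_{\bar a}Z*O_aP^+\subseteq Z*P^+\subseteq Q^-\qquad\text{and}\qquad O_{\bar a}Z*Q^+\subseteq O_{\bar a}(Z*Q^+)\subseteq O_{\bar a}P^-\quad.\qquad□$$

### 4.2 The Residue Theorem

The next theorem plays the role that splitting plays for BV. Its two halves are proved together, and they hold for every element of $L$. This is what removes the arbitrary witnesses. Note that $S(P)^-=\bar S(P^\bot)^+$.

**4.2.1 Theorem** *For every structure $S$ and every $P\in L$:*

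- (i) *if $\Theta\in P^+$, then $\bar S\cdot\Theta\in S(P)^+$;*
- (ii) *every $\Gamma\in S(P)^+$ answers $S$ with a residue in $P^+$.*

**Proof** Use induction on the size of $S$, for all $P$ at once. By Lemma 4.1.3, it suffices to check (ii) on generators. For a name $v$, let $U_v=(\operatorname{cl}\{\bar v\},\top)$.

**Base Cases**

**1** $S=\circ$: Both claims follow from rule $(\circ)$.

**2** $S=a$: Claim (i) holds by definition. A generator $(\bar a\cdot\Gamma,\Delta)$ answers $a$ with residue $(\Gamma,\Delta)$, which gives (ii).

**Inductive Cases**

**3** $S=\langle R;T\rangle$: For (i), we have $\bar S\cdot\Theta\Rightarrow\bar R\cdot\bar T\cdot\Theta$, and the induction hypothesis applies twice.

For (ii), $\Gamma$ answers $R$ with a residue $\Theta\in T(P)^+$, which answers $T$ with a residue $\Theta'\in P^+$. By (2),

$$\Gamma,\ S\cdot\bar z\ \Rightarrow\ \Gamma,\ R\cdot T\cdot\bar z\ \Rightarrow\ T\cdot\bar z,\ \Theta\ \Rightarrow\ \bar z,\ \Theta'\quad.$$

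**4** $S=(R,T)$: Here $S(P)^+$ is generated by the sets $R(U)^+*T(U\multimap P)^+$, for $U\in L$. By (3),

$$(U\multimap P)^+=(U^+\multimap P^+)\cap(P^-\multimap U^-)\quad.$$

For (i), take any name $v$. Since $v\cdot\Theta,\bar v\Rightarrow\Theta$ and $U_v^-=\top$, we have $v\cdot\Theta\in(U_v\multimap P)^+$. The induction hypothesis then gives $(\bar R\cdot\bar v,\ \bar T\cdot v\cdot\Theta)\in S(P)^+$. This holds for all $v$, so $\mathsf c_2$ and rule $(\mathsf{par})$ give $[\bar R,\bar T]\cdot\Theta\in S(P)^+$.

For (ii), take $\Gamma_1\in R(U)^+$ and $\Gamma_2\in T(U\multimap P)^+$. They answer $R$ and $T$ with residues $\Theta_1\in U^+$ and $\Theta_2\in U^+\multimap P^+$. Thus $(\Theta_1,\Theta_2)\in P^+$, and

$$\Gamma_1,\ \Gamma_2,\ S\cdot\bar z\ \Rightarrow\ \Gamma_2,\ T\cdot(\Theta_1,\bar z)\ \Rightarrow\ \bar z,\ \Theta_1,\ \Theta_2\quad.$$

**5** $S=[R,T]$: By (3), the set $S(P)^+$ is the intersection, over all $U\in L$, of

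$$\bar R(U)^+\multimap T(U\otimes P)^+\qquad\text{and}\qquad\bar T\big((U\otimes P)^\bot\big)^+\multimap R(U^\bot)^+\quad.$$

For (i), we check that $(\bar R,\bar T)\cdot\Theta$ belongs to both sets. Any $\Gamma\in\bar R(U)^+$ answers $\bar R$ with a residue $\Theta_1\in U^+$. Hence, by (i) for $T$,

$$\Gamma,\ (\bar R,\bar T)\cdot\Theta\ \Rightarrow\ \bar T\cdot(\Theta_1,\Theta)\ \in\ T(U\otimes P)^+\quad.$$

Any $\Gamma\in\bar T((U\otimes P)^\bot)^+$ answers $\bar T$ with a residue $\Theta_1\in(U\otimes P)^-\subseteq P^+\multimap U^-$. Thus $(\Theta_1,\Theta)\in U^-$, and, by (i) for $R$,

$$\Gamma,\ (\bar R,\bar T)\cdot\Theta\ \Rightarrow\ \bar R\cdot(\Theta_1,\Theta)\ \in\ R(U^\bot)^+\quad.$$

For (ii), let $\Gamma\in S(P)^+$, and choose distinct names $u,z$ not free in $\Gamma$. By (i) for $\bar R$, we have $R\cdot\bar u\in\bar R(U_u)^+$. So $(\Gamma,R\cdot\bar u)\in T(U_u\otimes P)^+$.

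By (ii) for $T$, this process answers $T$ with a residue $\Theta\in\operatorname{cl}\{\bar u\}*P^+$. Lemma 4.1.3.1, with $\Phi=\varnothing$ and $\Psi=\bar u$, gives $\Theta\Rightarrow\bar u,\Theta'$ for some $\Theta'\in P^+$. The name $u$ occurs only once in $(\Gamma,R\cdot\bar u)$, so it is not free in $\Theta'$ by Lemma 3.1.3.1. Therefore

$$\Gamma,\ S\cdot\bar z\ \Rightarrow\ \nu u.(\Gamma,\ R\cdot\bar u,\ T\cdot u\cdot\bar z)\ \Rightarrow\ \nu u.(u\cdot\bar z,\ \bar u,\ \Theta')\ \Rightarrow\ \bar z,\ \Theta'\quad.\qquad□$$

**Proof of Theorem 3.1.4** It remains to show that 3 implies 1. Let $S$ be valid in $L$. Then $1\le S(1)$, so $\varnothing\in S(1)^+$. By (ii), $S\cdot\bar z\Rightarrow\bar z,\Theta$ for some $\Theta\in\operatorname{cl}\{\varnothing\}$. By Lemma 4.1.3.3, $\Theta\Rightarrow\varnothing$. □

**4.2.2 Corollary** *The equations on structures and all the rules of* SBV *are admissible for* CV*. So is cut: if $[R,S]$ and $[\bar S,T]$ are provable, then $[R,T]$ is provable. In particular,* $\mathsf{BV}\subseteq\mathsf{CV}$.

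**Proof** All of these preserve validity, by Proposition 2.2.3. □

## 5 Relation with Pomset Logic

A structure is *balanced* if every atom in it occurs exactly once and so does its dual. Such a pair is a *link*. A *restriction* replaces the atoms of some links by $\circ$.

**5.1 Definition** A *circuit* is a balanced structure equivalent to $[E_0,\dots,E_{n-1}]$, with $n\ge1$, where each $E_k$ is $\langle y_{k+1};\bar y_k\rangle$ or $(y_{k+1},\bar y_k)$. Here the $y_k$ are atoms and indices are taken modulo $n$. A balanced structure is *correct* if none of its restrictions is a circuit. The theorems of *pomset logic* are the structures obtained from correct ones by renaming atoms, not necessarily injectively.

Circuits are the chordless alternating cycles of Retoré's criterion, as presented in [12].

Let $\mathbf 2$ be the two-element Boolean algebra. It has three strong operators: the constant false, the identity and the constant true. Write them $-$, $\circ$ and $+$. On $\{-,+\}$, par is maximum, copar is minimum, seq returns its first argument, and negation exchanges the two values. A structure is valid in $\mathbf 2$ iff it never takes the value $-$.

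**5.2 Theorem** *For a balanced structure $S$, the following are equivalent:*

1. *$S$ is correct;*
2. *$S$ is valid in $\mathbf 2$;*
3. *$x\vdash S\cdot x$ has a cut-free proof in $\mathsf{MLL2}$ plus weakening and contraction.*

**Proof** With weakening and contraction, $\mathsf{MLL2}$ is Gentzen's classical calculus with propositional quantifiers. It is cut-free complete for the two-valued semantics, the witnesses $1$ and $\bot$ sufficing. Every classical interpretation makes $a\cdot x$ a monotone function of $x$, and by (1) every such function arises. Thus 2 and 3 are equivalent.

If some restriction is a circuit, assign $-$ to its atoms $y_k$ and $\circ$ to all other links. Then $S$ has value $-$. So 2 implies 1.

Conversely, suppose that $S$ has value $-$. Delete the links of value $\circ$ and all units. Mark subtrees *active* as follows:

- the root is active;
- both children of an active par are active;
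- the first child of an active seq is active;
- one chosen child of value $-$ of an active copar is active.

Every active subtree has value $-$ and contains an active atom. An inactive atom $y$ lies in a maximal inactive subtree $J(y)$. Its sibling $J'(y)$ is active, and their parent is a copar or a seq with $J'(y)$ first.

The dual of an active atom has value $+$, so it is inactive. Hence there is a cycle of active atoms $y_0,\dots,y_{n-1}$ with $y_{k+1}$ in $J'(\bar y_k)$. Choose a shortest one. Then $y_j$ lies in $J'(\bar y_k)$ only for $j=k+1$. Consider the lowest common ancestor of two atoms of these links.

- For $y_j$ and $y_k$, it is a par, since both its children are active.
- For $y_j$ and $\bar y_k$, it is a par unless $y_j$ lies in $J'(\bar y_k)$, that is, unless $j=k+1$.
- For $\bar y_j$ and $\bar y_k$, with $j\ne k$, suppose that it is not an active par. Then either $J(\bar y_j)=J(\bar y_k)$ or, up to symmetry, $\bar y_j$ lies in $J'(\bar y_k)$. In both cases $y_{j+1}$ lies in $J'(\bar y_k)$, which is impossible.

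So the restriction to these links is a circuit. □

A *switching* of a structure replaces each copar $(R,T)$ by $\langle R;T\rangle$ or by $\langle T;R\rangle$.

**5.3 Lemma** *In any switching of a correct structure, the relation induced by $\lhd$ on links is acyclic.*

**Proof** In a BV-algebra, a copar lies below both seqs. So the switching is valid in $\mathbf 2$, hence correct. Suppose that there is a cycle, and take a shortest one. It consists of pairs $p_k\lhd q_k$, with $q_k$ and $p_{k+1}$ in the same link.

If an atom of the $k$th pair equalled or preceded an atom of the $j$th pair, with $j\ne k$, transitivity would give a shorter cycle. So the pairs are disjoint and mutually in par. They form a circuit, a contradiction. □

**5.4 Theorem** CV *is strictly contained in pomset logic.*

**Proof** Say that an atom occurrence *fires* when $(\mathsf{ai})$ consumes it. In a reduction $S\cdot\bar z\Rightarrow\bar z$, every occurrence in $S$ fires exactly once. Giving each instance of $(\mathsf{ai})$ its own atom produces a balanced theorem of CV of which $S$ is a renaming. That theorem is valid in $\mathbf 2$, hence correct.

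For strictness, let $R_i=\langle a_i;b_i\rangle$, with indices modulo 4, and consider

$$N=[(R_0,R_2),\ (R_1,R_3),\ \langle\bar a_0;\bar b_1\rangle,\ \langle\bar a_1;\bar b_2\rangle,\ \langle\bar a_2;\bar b_3\rangle,\ \langle\bar a_3;\bar b_0\rangle]\quad.$$

This is the structure of Nguyễn and Straßburger, who show that it is correct [12]. Suppose that $N\cdot\bar z\Rightarrow\bar z$. Take the first instance of $(\mathsf{cop})$ that is not inside the premiss of another. By the symmetry $i\mapsto i+1$, assume that its premiss $\delta$ answers $R_0$. No atom has fired before $\delta$, and $a_2,b_2$ do not occur in $\delta$.

In $\delta$, the atom $b_0$ fires, so $\bar b_0$ does, and before it $\bar a_3$. Hence $(R_1,R_3)$ is removed inside $\delta$, by an instance of $(\mathsf{cop})$ with some premiss $\delta'$. The atom $b_3$ cannot fire in $\delta$, because $\bar b_3$ waits for $\bar a_2$, whose partner is absent. So $\delta'$ answers $R_1$.

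Consequently, $\bar a_1$ fires in $\delta'$. The atom $\bar b_2$ behind it has no partner in $\delta$. It therefore ends in the residue of $\delta'$, which is placed behind $R_3$. In turn, $b_3$ ends in the residue of $\delta$, which is placed behind $R_2$.

Now $\bar b_2$ can fire only after $b_3$, and $b_3$ only after $b_2$. But $b_2$ and $\bar b_2$ must fire together. □

**5.5 Corollary** *Provability in* CV *is NP-complete.*

**Proof** By Lemma 3.1.3.3, a proof has linearly many rule instances. Each involves processes of linear size, once vacuous binders and redundant occurrences of $\varnothing$ are dropped. Instances of $\equiv$ can be guessed and checked in polynomial time.

On structures without seq, BV and pomset logic both coincide with multiplicative linear logic with mix [12], and hence so does CV. That fragment is NP-hard [9]. □

## 6 Relation with BV

In this section structures are taken modulo their equations.

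### 6.1 Series-Parallel Sequents

A context is *open* if it is built around its hole by par and seq only. The *components* of a structure are its atoms and proper copars that do not lie inside another copar. Thus a structure is a series-parallel order of components, which is a sequent in Retoré's sense.

**6.1.1 Definition** System OV has the axiom $\circ$, the rules $\mathsf{ai}{\downarrow}$ and $\mathsf{q}{\downarrow}$ restricted to open contexts, and the rule

$$\mathsf t\,\frac{S\{T\}\qquad[R,U]}{S[(R,T),U]}\qquad(S\{\ \}\text{ open},\ R\ne\circ\ne T)\quad.$$

Here $\mathsf{q}{\downarrow}$ only adds order between components, going upward. Only $\mathsf t$ enters a component, and it does so at the main connective. The essential change from Retoré's calculus is that $\mathsf t$ applies anywhere in the order.

**6.1.2 Theorem** OV *and* BV *prove the same structures.*

**Proof** To simulate $\mathsf t$ in BV, insert the proof of $[R,U]$ into $S\{T\}$ to obtain $S([R,U],T)$, and apply $\mathsf s$.

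For the converse, I adapt the model of [1]. Write $K\leadsto K'$ if $K$ is derivable from $K'$ in OV, with all right premisses of $\mathsf t$ proved. This relation is preserved by open contexts. For a set $X$, let ${\downarrow}X$ contain the $K$ such that $K\leadsto K'$ for some $K'\in X$.

The sets with ${\downarrow}X=X$ form a commutative quantale $D_0$, with a second monoid operation:

$$X*Y={\downarrow}\{[K,K']\mid K\in X,\ K'\in Y\}\quad,\qquad X\lhd Y={\downarrow}\{\langle K;K'\rangle\mid K\in X,\ K'\in Y\}\quad.$$

Both operations have as unit the set $I$ of OV-provable structures. Rule $\mathsf{q}{\downarrow}$ gives

$$(X\lhd Y)*(X'\lhd Y')\subseteq(X*X')\lhd(Y*Y')\quad.\tag{4}$$

Consider the pairs $P\in D_0^{\bowtie}$ with $P^+*P^-\subseteq I$, and define $\lhd$ on them componentwise. They are closed under $\otimes$ and negation and, by (4), under $\lhd$. The self-dual pair $(I,I)$ is a unit for both operations. The interchange law unfolds into three inclusions, each of which follows from (4). So these pairs form a BV-algebra.

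Put $[\![a]\!]=({\downarrow}\{\bar a\},{\downarrow}\{a\})$. I claim that $R\in[\![R]\!]^-$ for every $R$. This is immediate for atoms and $\circ$, and the inductive steps for par and seq follow from the definitions.

For a proper copar $(R,T)$, let $K\in[\![R]\!]^+$. By induction, $[K,R]\in I$. Rule $\mathsf t$ gives $[K,(R,T)]\leadsto T\in[\![T]\!]^-$. Together with the symmetric argument, this proves the claim.

If $S$ is provable in BV, then $(I,I)\le[\![S]\!]$. Hence $S\in[\![S]\!]^-\subseteq I$. □

### 6.2 BV Is Incomplete for Composition

For $k\ge2$, define a *chain* of copars $p_i=(E_i,d_i)$, for $1\le i\le k$, by

$$E_1=e_1\quad,\qquad E_i=\langle\bar e_{i-1};e_i\rangle\quad(1<i<k)\quad,\qquad E_k=\bar e_{k-1}\quad.$$

Say that $p_i$ and $\bar d_i$ have *index* $i$. The links $e_i$ force neighbouring copars to overlap in time.

**6.2.1 Lemma** *Let a correct structure have exactly the components $p_1,\dots,p_k,\bar d_1,\dots,\bar d_k$. If a component of index $i$ precedes one of index $j$, then $j\ge i+2$.*

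**Proof** If $j=i$, the link $d_i$ precedes itself, contrary to Lemma 5.3. Otherwise, choose a switching that turns $p_i$ into $\langle E_i;d_i\rangle$ and $p_j$ into $\langle d_j;E_j\rangle$. There is then a non-empty path from every link meeting $E_i$ to every link meeting $E_j$.

If $j=i+1$, this gives a cycle through $e_i$. If $j<i$, it gives a path from $e_{i-1}$ to $e_j$. The links $e_j,e_{j+1},\dots,e_{i-1}$ close that path into a cycle. □

**6.2.2 Theorem** *Let $k=5$ and $W=[[W_1,W_2],W_3]$, where*

$$W_1=\langle p_1;[\bar d_3,p_4]\rangle\quad,\qquad W_2=\langle[\bar d_1,p_2];[\bar d_4,p_5]\rangle\quad,\qquad W_3=\langle[\bar d_2,p_3];\bar d_5\rangle\quad.$$

*Then $W$ is provable in* CV *but not in* BV.

**Proof** I omit outermost binders. Two uses of $(\mathsf{par})$ reduce $W\cdot\bar z$ to $W_1\cdot\Phi_1,\ W_2\cdot\Phi_2,\ W_3\cdot\Phi_3$, where $\Phi_1,\Phi_2,\Phi_3\Rightarrow\bar z$. Put

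$$\Psi_1=[\bar d_3,p_4]\cdot\Phi_1\quad,\qquad\Psi_2=u\cdot[\bar d_4,p_5]\cdot\Phi_2\quad,\qquad\Psi_3=v\cdot\bar d_5\cdot\Phi_3\quad.$$

Rule $(\mathsf{cop})$ gives $\bar d_i\cdot\Theta,\ p_i\cdot\Delta\Rightarrow E_i\cdot(\Theta,\Delta)$. Thus the reduction continues as follows:

$$\begin{aligned}&p_1\cdot\Psi_1,\ \ \bar d_1\cdot\bar u,\ \ p_2\cdot\Psi_2,\ \ \bar d_2\cdot\bar v,\ \ p_3\cdot\Psi_3\\ \Rightarrow\ &e_1\cdot(\bar u,\Psi_1),\ \ \bar e_1\cdot e_2\cdot(\bar v,\Psi_2),\ \ p_3\cdot\Psi_3\\ \Rightarrow\ &\bar u,\ \ \bar d_3\cdot\bar w,\ \ p_4\cdot w\cdot\Phi_1,\ \ e_2\cdot(\bar v,\Psi_2),\ \ p_3\cdot\Psi_3\\ \Rightarrow\ &\bar u,\ \ p_4\cdot w\cdot\Phi_1,\ \ e_2\cdot(\bar v,\Psi_2),\ \ \bar e_2\cdot e_3\cdot(\bar w,\Psi_3)\\ \Rightarrow\ &\bar v,\ \ \bar d_4\cdot\bar t,\ \ p_5\cdot t\cdot\Phi_2,\ \ p_4\cdot w\cdot\Phi_1,\ \ e_3\cdot(\bar w,\Psi_3)\\ \Rightarrow\ &\bar v,\ \ p_5\cdot t\cdot\Phi_2,\ \ \bar e_3\cdot e_4\cdot(\bar t,w\cdot\Phi_1),\ \ e_3\cdot(\bar w,\Psi_3)\\ \Rightarrow\ &\bar w,\ \ \bar d_5\cdot\Phi_3,\ \ p_5\cdot t\cdot\Phi_2,\ \ e_4\cdot(\bar t,w\cdot\Phi_1)\\ \Rightarrow\ &\bar w,\ \ \bar e_4\cdot(\Phi_3,t\cdot\Phi_2),\ \ e_4\cdot(\bar t,w\cdot\Phi_1)\ \ \Rightarrow\ \ \Phi_1,\Phi_2,\Phi_3\ \ \Rightarrow\ \ \bar z\quad.\end{aligned}$$

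Now suppose that $W$ has a proof in OV. No two of its components are dual atoms, so only $\mathsf{q}{\downarrow}$ is used below the lowest instance of $\mathsf t$. The conclusion of that instance is a provable, hence correct, structure $E=S[(R,T),U]$. It has the same ten components as $W$ and at least the same order. We have $(R,T)=p_i$ for some $i$. Since $[R,U]$ is provable, it contains the dual of each of its atoms.

If $R=E_i$, following the links shows that $U$ contains every component of index other than $i$. But all components in $U$ are incomparable with $p_i$, whereas one of these is already comparable with $p_i$ in $W$. So $R=d_i$, and $U$ contains $\bar d_i$.

If $U$ contained a component of another index, following the links would require an atom of $E_i$ in $[R,U]$. Hence $U=\bar d_i$. In particular, $p_i$ and $\bar d_i$ have the same predecessors and successors in $E$.

These two components come from different parts $W_m$ and $W_{m'}$. Each part has a connected comparability graph. So the order of $E$, restricted to the components of these two parts, is connected too. Being series-parallel, it has the form $\langle C_1;C_2\rangle$, with both sides non-empty.

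By Lemma 6.2.1, some index between those of $C_1$ and those of $C_2$ occurs in neither. But the index sets of $W_1,W_2,W_3$ are $\{1,3,4\}$, $\{1,2,4,5\}$ and $\{2,3,5\}$, and any two of them cover all five indices. This is a contradiction. □

### 6.3 Interpolation

The signals in CV can describe orders that are not series-parallel. The same orders obstruct interpolation. A *Lyndon interpolant* for a theorem $[A,B]$ is a structure $M$ such that $[A,M]$ and $[\bar M,B]$ are theorems, and every atom of $M$ occurs, with the same sign, in both $\bar A$ and $B$.

**6.3.1 Theorem** *There is a theorem of* BV *that has no Lyndon interpolant even in pomset logic.*

**Proof** Take the chain with $k=4$, and put

$$A=[p_1,p_2,p_3,p_4]\quad,\qquad B=[\langle\bar d_1;[\bar c,\bar d_3]\rangle,\ \langle[c,\bar d_2];\bar d_4\rangle]\quad.$$

To prove $[A,B]$ in OV, move each $p_i$ next to $\bar d_i$ by $\mathsf{q}{\downarrow}$, and replace $[p_i,\bar d_i]$ by $E_i$ using $\mathsf t$. Further instances of $\mathsf{q}{\downarrow}$ lead to the provable structure $\langle[e_1,\bar e_1];[c,\bar c];[e_2,\bar e_2];[e_3,\bar e_3]\rangle$.

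An interpolant $M$ can contain only the atoms $\bar d_i$. It contains each exactly once, because theorems have equally many occurrences of an atom and of its dual. So $[A,M]$ and $[\bar M,B]$ are correct.

Lemma 6.2.1 applies to $[A,M']$ for every switching $M'$ of $M$. A copar can be switched either way, so $M$ has no copar. Moreover, its order is contained in

$$\bar d_1\lhd\bar d_3\quad,\qquad\bar d_1\lhd\bar d_4\quad,\qquad\bar d_2\lhd\bar d_4\quad.$$

If one of these pairs $\bar d_i\lhd\bar d_j$ were missing, then $d_i$ and $d_j$ would be in copar in $\bar M$. Some switching would have $d_j\lhd d_i$. Since $B$ provides a path from link $d_i$ to link $d_j$, this contradicts Lemma 5.3.

Thus the order of $M$ consists of exactly these three pairs. This is the N-shaped order, which is not series-parallel. □

Cut-free calculi in the usual format yield Lyndon interpolants by Maehara's method. No calculus to which that method applies within the language of structures can therefore present BV, CV or pomset logic. The calculus of Figure 1 avoids the obstacle because it has a larger language.

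## 7 Conclusions

A self-dual non-commutative connective can be expressed in a commutative Gentzen calculus, once structures are allowed to act on continuations. A single translation then accounts for two logics. Read linearly, it gives CV, the logic of composition and convolution of strong operators. Read classically, on a fixed linking, it gives pomset logic. The two differ by weakening and contraction.

BV is weaker than both. The proof of Theorem 6.2.2 shows why: every intermediate sequent of OV must be series-parallel, and composition of operators imposes no such requirement.

I leave three questions open. The first is whether OV, extended to arbitrary partial orders, proves exactly CV. I expect so, but have not proved it. The second is whether CV has a finite presentation in the calculus of structures. The third concerns proofs rather than provability: which identity of proofs does seq inherit from $\mathsf{MLL2}$?
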